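\documentclass[12pt]{article}

\usepackage{geometry,amssymb,amsthm,amsmath}
\usepackage{times}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\phi{\varphi}
\def\B{{\cal B}}
\def\Mod{{\rm Mod}}
\def\iso{\cong}

\begin{document}

\title{A short proof that cross-cutting equivalence relations are Borel complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Laskowski and Ulrich: the theory of cross-cutting equivalence relations $E_n$, where $E_n$ has $h(n)<\omega$ classes, is Borel complete whenever $h$ is unbounded. Specifically, we code a partial order $P$ by the set of sequences that eventually alternate between two values $i\le_P j$. We then deduce directly their theorem that a countable, complete theory with uncountably many 1-types has a Borel complete reduct.
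\end{abstract}

\section{Introduction}

Friedman and Stanley \cite{FS} proposed comparing countable theories by the difficulty of their isomorphism problems. Write $\Mod(T)$ for the standard Borel space of models of $T$ with universe $\omega$. A {\em Borel reduction} of $T$ to $S$ is a Borel map $\Mod(T)\rightarrow\Mod(S)$ that preserves both isomorphism and non-isomorphism, and $S$ is {\em Borel complete} if every countable theory has a Borel reduction to it. The only result of this subject that we use is that the theory of graphs is Borel complete \cite{FS}.

In \cite{LU}, Laskowski and Ulrich show that every model of a countable, complete theory with uncountably many 1-types has a Borel complete reduct. The heart of their paper is Theorem~2.1, the Borel completeness of certain theories $T_h$ of cross-cutting equivalence relations. Their proof represents the vertices of a graph by eventually different sequences and its edges by interleavings of these. It then doubles every point representing an edge, so that edges can be told from vertices. They generalize the theorem in \cite{LUeq}, by coloring structures that admit `cross-cutting absolutely indiscernible sets' and then converting colors into multiplicities. Ulrich \cite[Section~4]{U} extends this method to products of finite structures.

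We show that the vertices, colors and multiplicities can all be dispensed with. If one codes a partial order, then the sequences that eventually alternate between two values $i\le j$ already form a model of $T_h$, and this model determines the order. We keep from \cite{LU} the ideas of working in a product of finite sets, interleaving even and odd coordinates, ignoring finitely many coordinates, and lifting a permutation of $\omega$ coordinatewise. Reading a bipartite graph off two equivalence relations is a familiar device, which is also used in \cite[Section~2]{LUeq}. A closer comparison is made in Section~\ref{obs}.

Reducts are understood as in \cite{LU}.

\begin{Definition} {\em A structure $M'$, in any language, is a {\em reduct} of $M$ if the two have the same universe and every atomic formula of $M'$ defines a set that is 0-definable in $M$. We call the reduct {\em Borel complete} if $Th(M')$ is.}
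\end{Definition}

Throughout, partial orders are reflexive, an integer $m$ is identified with $\{0,\dots,m-1\}$, and `almost all' means `all but finitely many.' We work with graphs in the following standard guise.

\begin{Fact} \label{po} The theory of partial orders is Borel complete.
\end{Fact}

\begin{proof} Given a graph on $\omega$, order the set of its singletons and edges by inclusion. The vertices are recovered as the minimal elements, and two distinct vertices are adjacent exactly when they have a common upper bound. Listing the singletons and edges according to a fixed enumeration of the finite subsets of $\omega$ makes this a Borel reduction.
\end{proof}

\section{Coding partial orders by pairs of limits} \label{main}

Let $L=\{E_n:n\in\omega\}$. For $h:\omega\rightarrow\omega\setminus\{0\}$, the $L$-theory $T_h$ says:
\begin{itemize}
\item $E_n$ is an equivalence relation having $h(n)$ classes, for every $n$; and
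\item whenever one class is chosen from each of $E_0,\dots,E_m$, the chosen classes have a common element.
\end{itemize}
Given the first clause, the second is equivalent to $\bigwedge_{n\in F}E_n$ having $\prod_{n\in F}h(n)$ classes for every nonempty, finite $F\subseteq\omega$, which is the formulation in \cite{LU}.

\begin{Theorem} \label{big} If $h(n)\rightarrow\infty$, in particular if $h$ is strictly increasing, then $T_h$ is Borel complete.
\end{Theorem}

\begin{proof} Make $\B=\prod_{n\in\omega}h(n)$ an $L$-structure by letting $E_n(f,f')$ mean $f(n)=f'(n)$. Say that $f\in\B$ {\em has limits $(i,j)$} if $f(n)=i$ for almost all even $n$ and $f(n)=j$ for almost all odd $n$. In this case, write $\ell(f)=i$ and $r(f)=j$. For a partial order $P\subseteq\omega\times\omega$ on $\omega$, consider the substructure
$$M_P:=\{f\in\B: f\ \hbox{has limits $(i,j)$ for some $i\le_P j$}\}.$$

As $h(n)\rightarrow\infty$, every finite sequence in $\prod_{n<m}h(n)$ extends to an element of $\B$ with any prescribed limits. Hence $M_P\models T_h$ and
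\begin{equation} \label{limits}
P=\{(\ell(f),r(f)):f\in M_P\}.
\end{equation}
Since $P$ is reflexive, both $\ell$ and $r$ map $M_P$ onto $\omega$; in particular, $M_P$ is infinite. Only countably many elements of $\B$ have limits. Enumerate them once and for all, and identify $M_P$ with $\omega$ by listing it in this order. The $k$th element of $M_P$ is determined by finitely much of $P$, so $P\mapsto M_P$ is a continuous map into $\Mod(T_h)$. By Fact~\ref{po}, it remains to show that $P\iso Q$ if and only if $M_P\iso M_Q$.

\medskip
First, let $\sigma:P\rightarrow Q$ be an isomorphism. For each $n$, extend the partial injection $\sigma\cap(h(n)\times h(n))$ to a permutation $\sigma_n$ of the finite set $h(n)$. Then $g(f)(n):=\sigma_n(f(n))$ defines an automorphism $g$ of $\B$. For each $i$, almost all $n$ satisfy $i,\sigma(i)<h(n)$, and for these $n$,
$$f(n)=i\quad\Longleftrightarrow\quad g(f)(n)=\sigma(i).$$
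So $f$ has limits $(i,j)$ if and only if $g(f)$ has limits $(\sigma(i),\sigma(j))$. Thus $g$ maps $M_P$ onto $M_Q$.

\medskip
Conversely, let $\Psi:M_P\rightarrow M_Q$ be an isomorphism. In both structures, $\ell(f)=\ell(f')$ if and only if $E_n(f,f')$ holds for almost all even $n$, and $\Psi$ preserves this condition and its negation. As $\ell$ maps both structures onto $\omega$, there is a permutation $\sigma$ of $\omega$ with $\ell(\Psi(f))=\sigma(\ell(f))$ for all $f\in M_P$. Likewise, the odd coordinates give a permutation $\tau$ with $r(\Psi(f))=\tau(r(f))$. Applying (\ref{limits}) to $P$ and to $Q$, we get
$$i\le_P j\quad\Longleftrightarrow\quad\sigma(i)\le_Q\tau(j).$$
In any partial order, $i\le k$ if and only if every upper bound of $k$ is an upper bound of $i$. Since $\tau$ is onto,
\begin{align*}
i\le_P k\quad&\Longleftrightarrow\quad\forall j\,[\,k\le_P j\rightarrow i\le_P j\,]\\
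&\Longleftrightarrow\quad\forall j\,[\,\sigma(k)\le_Q\tau(j)\rightarrow\sigma(i)\le_Q\tau(j)\,]\\
&\Longleftrightarrow\quad\sigma(i)\le_Q\sigma(k).
\end{align*}
That is, $\sigma$ is an isomorphism from $P$ to $Q$.
\end{proof}

\begin{Remark} {\em The same proof covers every unbounded $h$, as in Remark~2.7 of \cite{LU}. Choose disjoint, infinite $I,J\subseteq\omega$ along each of which $h$ tends to infinity, and use them in place of the even and the odd integers. Add to the definition of `has limits' that $f(n)=0$ for almost all $n\notin I\cup J$, and take $\sigma_n$ to be the identity for all $n\notin I\cup J$, so that $g$ and $g^{-1}$ preserve the added clause. Nothing else changes. Unboundedness cannot be dropped, by Theorem~6.2 of \cite{LUexp}.}
\end{Remark}

\section{Consequences for reducts}

We now recover Theorem~3.2 of \cite{LU}. As there, we use a tree of formulas. By letting the tree branch according to $h$, we reach a model of $T_h$ in one step.

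\begin{Theorem} \label{1types} Let $T$ be a countable, complete theory for which $S_1(T)$ is uncountable. Then each $M\models T$ has a Borel complete reduct.
\end{Theorem}

\begin{proof} Call a formula $\phi(x)$ {\em large} if it belongs to uncountably many types in $S_1(T)$. As the language is countable, only countably many types contain a formula that is not large. So a large $\phi$ belongs to two distinct types consisting entirely of large formulas. If $\psi$ separates these types, then $\phi\wedge\psi$ and $\phi\wedge\neg\psi$ are both large. Iterating, a large formula can be partitioned into any positive, finite number of large formulas.

Put $h(n)=n+1$. Starting from $\phi_{\emptyset}:=(x=x)$, recursively partition each $\phi_s$, for $s\in\prod_{n<m}h(n)$, into large formulas $\phi_{s^\frown i}$, $i<h(m)$. For each $a\in M$ there is a unique $f_a\in\prod_n h(n)$ such that $M\models\phi_s(a)$ for all finite initial segments $s$ of $f_a$. Let $E_n(a,b)$ mean $f_a(n)=f_b(n)$. This relation is 0-definable, being a Boolean combination of the finitely many formulas $\phi_s(a)$, $\phi_s(b)$ with $s$ of length $n+1$. As $T$ is complete, every $\phi_s$ is realized in $M$, so every $s$ is an initial segment of some $f_a$. Thus the reduct $M'=(M,E_n)_{n\in\omega}$ is a model of $T_h$.

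Finally, $T_h$ is complete. Indeed, in its models every class of $E_0\wedge\dots\wedge E_m$ is infinite, so any two countable models are isomorphic when restricted to $\{E_0,\dots,E_m\}$. Hence $\Mod(Th(M'))=\Mod(T_h)$, and Theorem~\ref{big} applies.
\end{proof}

Corollaries~3.3 and~3.4 of \cite{LU} follow just as they do there.

\begin{Corollary} Let $T$ be a countable, complete theory.
\begin{enumerate}
\item If $T$ is not small and $M\models T$, then $M^{eq}$ has a Borel complete reduct.
\item If $T$ is not $\omega$-stable, then $T$ has a countable model whose expansion by constants for all of its elements has a Borel complete reduct.
\end{enumerate}
\end{Corollary}

\begin{proof} For (1), some $S_k(T)$ is uncountable, and distinct $k$-types give distinct 1-types in the sort of $M^{eq}$ that codes $k$-tuples. For (2), take a countable $M\models T$ with $S_1(M)$ uncountable. In both cases the structure in question has a countable language and its theory has uncountably many 1-types, so Theorem~\ref{1types} applies.
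\end{proof}

\section{Observations about the models $M_P$} \label{obs}

Three parts of the argument in \cite{LU} are not needed in Section~\ref{main}.
\begin{itemize}
\item The recursively built family of eventually different sequences (Lemma~2.2 there) is replaced by the integers themselves, occurring as limits. Lifting $\sigma$ then amounts to truncating it, so there is no sequence of thresholds to choose (Lemma~2.4) and no separate check for edges (Lemma~2.6).
\item No base model is needed to secure the axioms. The sequences coding any one pair $(i,j)$ already form a model of $T_h$.
\item No points are marked as vertices. In \cite{LU}, the marked vertices force an isomorphism to induce the same permutation on the even side as on the odd side. We allow two permutations $\sigma$ and $\tau$, and the order axioms show that $\sigma$ alone is an isomorphism.
\end{itemize}

Because of the last point, the sizes of the classes of $\bigwedge_{n\in\omega}E_n$, which carry the markings in \cite{LU} and the colors in \cite{LUeq} and \cite{U}, play no role. In $M_P$ all of these classes are singletons, and $M_P$ is simply a countable, dense subset of $\B$. This lets us restate the result without any model theory.

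\begin{Corollary} There is a compact metric space whose countable, dense subsets are Borel complete up to isometry. That is, isomorphism of countable graphs is Borel reducible to the isometry relation on such subsets, each given by an enumeration.
\end{Corollary}

\begin{proof} Take $h(n)=n+1$ and give $\B$ the metric $d(f,f')=\sum\{3^{-n}:f(n)\neq f'(n)\}$, which induces the compact product topology. The number $d(f,f')$ and the set $\{n:f(n)\neq f'(n)\}$ determine each other. So a bijection between subsets of $\B$ is an isometry exactly when it is an $L$-isomorphism, and the map $P\mapsto M_P$, composed with the reduction of Fact~\ref{po}, is as required.
\end{proof}

\begin{thebibliography}{9}

\bibitem{FS} H.\ Friedman and L.\ Stanley, A Borel reducibility theory for classes of countable structures, {\em Journal of Symbolic Logic} {\bf 54} (1989), 894--914.

\bibitem{LU} M.\ C.\ Laskowski and D.\ S.\ Ulrich, Most(?) theories have Borel complete reducts, {\em Journal of Symbolic Logic} {\bf 88} (2023), 418--426. arXiv:2103.09724.

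\bibitem{LUexp} M.\ C.\ Laskowski and D.\ S.\ Ulrich, Characterizing the existence of a Borel complete expansion, arXiv:2109.06140.

\bibitem{LUeq} M.\ C.\ Laskowski and D.\ S.\ Ulrich, Borel complexity of families of finite equivalence relations via large cardinals, arXiv:2407.10370.

\bibitem{U} D.\ S.\ Ulrich, Characterizing Borel isomorphism among some weakly minimal trivial theories, arXiv:2409.13134.

\end{thebibliography}

\end{document}
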